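\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\title[Constructible spheres need not be shellable]{A short proof that constructible $3$-spheres\\ need not be shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Benedetti and Menara recently found a $13$-vertex $3$-sphere that is constructible but not shellable. We give a short proof of their theorem that can be checked by hand. The obstruction to shellability is obtained by lifting each edge of a link to the height at which it enters the shelling, and the group of the link in the example is read off the list of facets.
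\end{abstract}
\maketitle

\section{Introduction}

Every shellable sphere is constructible. The converse remained open~\cite{HS,BZ} until Benedetti and Menara disproved it~\cite{BM}. Knots with few edges had long been used to produce unshellable spheres~\cite{Lic,HZ,EH,Lut}, but the bound on their bridge number holds in constructible spheres too~\cite{HS}. The discovery of~\cite{BM} is that for a link in a shellable sphere, this bound may be rounded down on each component separately.

\begin{main}[{\cite{BM}; Theorem~\ref{thm:births} below}]\label{main:A}
Let $L$ be a link in the $1$-skeleton of a shellable $3$-sphere, whose components have $e_1,\dots,e_m$ edges. Then the bridge number of $L$ is at most $\sum_j\lfloor e_j/2\rfloor$.
\end{main}

The original proof applies an inequality of Ehrenborg and Hachimori on the bridge index of tangles~\cite{EH} at every step of the shelling, counts three types of arcs by means of Euler characteristics, and treats separately the components that lie in one facet. In Section~\ref{sec:A} we replace this by one explicit isotopy, which uses only elementary PL topology. The idea of following a link through a shelling is an old one, cf.~\cite{Arm,EH}, and the edges that we count are essentially the ``births'' of~\cite{BM}.

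In particular, two disjoint $3$-cycles in a shellable sphere form a link of bridge number at most two. This leads to the central result of~\cite{BM}, which is our goal.

\begin{main}[{\cite{BM}; Theorem~\ref{thm:sphere} below}]\label{main:B}
Some triangulation of the $3$-sphere with $13$ vertices is constructible and has no shelling. It contains two disjoint unknotted $3$-cycles whose union has bridge number $3$.
\end{main}

In~\cite{BM} the bridge number is estimated in an auxiliary sphere with $36$ vertices and $192$ facets. The estimate uses a double branched cover, an intersection number on a flat torus, two Mayer--Vietoris sequences and the Heegaard genus. The $13$-vertex sphere $C_{13}$ is then reached by a computer-generated sequence of flips and contractions, which is not listed, and on which the identification of the link depends.

We use the same sphere $C_{13}$, but none of these steps. In Section~\ref{sec:B} we obtain it by coning off the boundary of a ball with $41$ facets, which also shortens the proof of constructibility. We then read off a presentation of the link group with four generators and three relators. A computation modulo $3$, in the manner of Fox colorings~\cite{Fox}, shows that two generators do not suffice.

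Section~\ref{sec:more}, which is not needed for Main Theorem~\ref{main:B}, derives the other two new obstructions of~\cite{BM} from the same isotopy.

\section{Known facts on spheres and links}\label{sec:known}

A \emph{shelling} of a pure $d$-complex is an order of its facets in which each facet after the first meets the union of its predecessors in a pure $(d-1)$-complex. The \emph{constructible} $d$-complexes are obtained from $d$-simplices by repeatedly taking the union of two constructible $d$-complexes that meet in a constructible $(d-1)$-complex. Cones over shellable complexes are shellable. Triangulated disks and $2$-spheres are shellable, starting from any prescribed triangle~\cite{DK}.

We work in the PL category~\cite{RS}. If two $3$-balls meet in a disk that lies in the boundary of both, their union is a $3$-ball. A homeomorphism between disks in the boundaries of two $3$-balls extends to the balls.

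We regard $S^3$ as $S^2\times\R$ together with two poles, and write $\pi$ and $\psi$ for the projections to $S^2$ and to $\R$. The \emph{bridge number} $b(L)$ of a link $L$ is the least number of local minima (equivalently, maxima) of the height $\psi$ on a link in general position isotopic to $L$. A knot of bridge number $1$ is trivial, and the Wirtinger presentation shows that $\pi_1(S^3-L)$ is generated by $b(L)$ elements.

The next result is the case of~\cite[Prop.~3.1]{HS} in which the tangle is a link. As in~\cite{BM}, it serves only to complete the description of the link in Main Theorem~\ref{main:B}. It plays no role in showing that the sphere is constructible and unshellable.

\begin{proposition}[Hachimori--Shimokawa]\label{prop:HS}
If a link $L$ consists of $e$ edges of a constructible $3$-sphere, then $2b(L)\le e$.
\end{proposition}

\section{Proof of Main Theorem A}\label{sec:A}

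Let $F_1,\dots,F_N$ be a shelling of a $3$-sphere $S$. For $i<N$, the complex $B_i=F_1\cup\dots\cup F_i$ is a ball, and for $1<i<N$ the facet $F_i$ is attached to $B_{i-1}$ along a disk in the boundary of both. For any face $\sigma$ of $S$,
\begin{equation}\label{eq:boundary}
\sigma\subseteq\partial B_i\quad\Longleftrightarrow\quad \sigma\subseteq F_k\cap F_l\ \text{ for some }k\le i<l.
\end{equation}
Let $\beta(g)$ be the index of the first facet that contains the edge $g$. Since $g$ lies in more than one facet, $\beta(g)<N$ and $g\subseteq\partial B_{\beta(g)}$.

\begin{lemma}\label{lem:graphs}
One can identify $S$ with $S^3$ so that the spheres $\partial B_1,\dots,\partial B_{N-1}$ are the graphs of PL functions $h_1\le\dots\le h_{N-1}$ from $S^2$ to $\R$.
\end{lemma}
\begin{proof}
Identify $F_1$ with the ball below the graph of $h_1=0$. Let $1<i<N$, and suppose that $B_{i-1}$ has been identified with the ball below the graph of $h_{i-1}$. The disk $A=F_i\cap B_{i-1}$ lies in this graph. Choose $h_i\ge h_{i-1}$, with strict inequality exactly in the interior of $\pi(A)$. The region between the two graphs over $\pi(A)$ is a $3$-ball that meets $B_{i-1}$ in $A$. Identify $F_i$ with this ball, extending the identity of $A$. At the end, identify $F_N$ with the ball above the graph of $h_{N-1}$, by coning.
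\end{proof}

\begin{definition}\label{def:birth}
Give the edges of $S$ distinct numbers $\nu(g)$ in order of appearance, so that $\beta(g)<\beta(f)$ implies $\nu(g)<\nu(f)$; ties are broken arbitrarily. An edge of a link in the $1$-skeleton of $S$ is a \emph{birth} if its number is smaller than those of its two neighbors on the link.
\end{definition}

\begin{theorem}\label{thm:births}
Let $L$ be a link in the $1$-skeleton of $S$, whose components have $e_1,\dots,e_m$ edges. Then
\[
b(L)\ \le\ \#\{\text{births of }L\}\ \le\ \sum_j\lfloor e_j/2\rfloor .
\]
\end{theorem}
\begin{proof}
The second inequality holds because no two births are adjacent. For the first, we use the coordinates of Lemma~\ref{lem:graphs} and move each edge $f$ of $L$ vertically to height $\nu(f)$.

Define the new height $\varphi\colon L\to\R$ as follows. At a vertex $v$, let $\varphi(v)$ be the smaller of the numbers of the two edges of $L$ at $v$. On an edge $f$ put $\varphi=\nu(f)$, except that next to an endpoint $v$ with $\varphi(v)<\nu(f)$ there is a short segment, the \emph{ramp} at $v$, on which $\varphi$ rises linearly from $\varphi(v)$ to $\nu(f)$. We take the ramp so short that its projection to $S^2$ misses $\pi(g)$ for every edge $g$ with $\pi(v)\notin\pi(g)$.

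We claim that $\varphi$ respects the order on vertical lines: if $p,q\in L$ satisfy $\pi(p)=\pi(q)$ and $\psi(p)<\psi(q)$, then $\varphi(p)<\varphi(q)$. Take edges $g\ni p$ and $f\ni q$ of $L$, choosing for $f$ the one with the smaller number if $q$ is a vertex. They lie in the graphs of $h_{\beta(g)}$ and $h_{\beta(f)}$, so $\beta(g)<\beta(f)$ and
\[
\varphi(p)\le\nu(g)<\nu(f).
\]
Suppose that $\varphi(q)\le\varphi(p)$. Then $q$ is interior to the ramp at an endpoint $v$ of $f$, and the other edge $f'$ of $L$ at $v$ satisfies $\nu(f')<\varphi(q)\le\nu(g)<\nu(f)$. So $g$ is neither $f$ nor $f'$, whence $v\notin g$. Also $\beta(f')\le\beta(g)<\beta(f)$, so $v\in\partial B_{\beta(g)}$ by~\eqref{eq:boundary}. This sphere contains $g$, and $\pi$ is injective on it; thus $\pi(v)\notin\pi(g)$. But $\pi(q)=\pi(p)\in\pi(g)$, contrary to the choice of the ramp. The claim follows.

By the claim, the maps
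\[
p\longmapsto\bigl(\pi(p),\,(1-s)\psi(p)+s\varphi(p)\bigr),\qquad 0\le s\le1,
\]
are all injective on $L$. They are linear on a fixed subdivision of $L$, so they form an isotopy of polygonal links. At $s=1$ each edge $f$ has a horizontal piece at height $\nu(f)$, and consecutive pieces are joined by monotone ramps. After we tilt the horizontal pieces slightly, the height has one local minimum for each birth, and no others.
\end{proof}

\section{Proof of Main Theorem B}\label{sec:B}

Consider the following three lists of tetrahedra on the twelve vertices $\mathtt{1},\dots,\mathtt{9},\mathtt{a},\mathtt{b},\mathtt{d}$. The bars are explained in the next proof; for instance, \texttt{16|38} is the tetrahedron \texttt{1368}.
\begin{center}\small\ttfamily
\begin{tabular}{r@{\quad}l}
$P$:&1479\ \ 179|6 169|3 167|8 16|38 13|89 369|d 39|8d 189|5 19|45\\
&89|5d 459|a 45|1a 15|8a 18|7a 58a|2\\[4pt]
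$Q$:&36ab\ \ 3ab|5 6ab|9 ab|59 59b|d 9b|6d 6bd|4 6b|34 46|3d 34b|7\\
&34|7d 3b|57 357|2 35|2a 23|7a 37|ad 7ad|1 7d|14 27a|8\\[4pt]
$R$:&78|26 27|56 58|2d 5d|2b 4d|1b bd|12
\end{tabular}
\end{center}
Put $B=P\cup Q\cup R$ and $C_{13}=B\cup(\mathtt{c}*\partial B)$, where $\mathtt{c}$ is a thirteenth vertex. This is the sphere of~\cite{BM}, with the same labels. Up to one facet each, $P$ and $Q$ are two of the three balls into which it is divided there.

\begin{lemma}\label{lem:constructible}
The complex $B$ is a constructible $3$-ball, and $C_{13}$ is a constructible $3$-sphere.
\end{lemma}
\begin{proof}
In each entry with a bar, the vertex or edge after the bar lies in no earlier tetrahedron, while each of the one or two triangles of the entry that do not contain it lies in exactly one earlier tetrahedron. Here ``earlier'' refers to the same list for $P$ and for $Q$, and to all three lists for $R$. So the tetrahedron meets the earlier ones in a disk made of one or two boundary triangles. In particular, $P$ and $Q$ are shellable balls.

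The nine triangles
\begin{center}\small\ttfamily 36d 69d 59d 59a 25a 28a 78a 17a 147\end{center}
form a triangulated $11$-gon $D$, and each of them lies in exactly one tetrahedron of $P$ and exactly one of $Q$. The edges of $P$ outside $D$ are
\begin{center}\small\ttfamily 13 15 16 18 19 38 39 45 49 4a 58 67 68 79 89 8d\end{center}
and none of them occurs in $Q$. Since every clique in the graph of a triangulated polygon is a face, $P\cap Q=D$. So $P\cup Q$ is a constructible ball, and it remains one as the six tetrahedra of $R$ are attached. Finally, $\mathtt{c}*\partial B$ is a shellable ball that meets $B$ in their common boundary, a $2$-sphere.
\end{proof}

For reference, the triangles of $\partial B$ are
\begin{center}\small\ttfamily
12b 12d 14a 14b 1ad 256 25b 268 28d 368\\
36a 38d 3ad 479 47b 49a 567 57b 679 69a
\end{center}
Let $L$ be the union of the two $3$-cycles with vertices $\mathtt{1},\mathtt{2},\mathtt{3}$ and $\mathtt{4},\mathtt{5},\mathtt{6}$.

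\begin{lemma}\label{lem:group}
$\pi_1(C_{13}-L)\cong\langle\, x,y,z,w\mid wy^{-1}x^{-1}zwy,\ \ zxwy,\ \ xzxyw^{-1}z^{-1}\,\rangle$.
\end{lemma}
\begin{proof}
Let $M$ be the subcomplex induced on the seven vertices outside $L$. It consists of the cone from $\mathtt{c}$ over the path $\mathtt{b79ad8}$, and of the five triangles $\mathtt{78a}$, $\mathtt{7ad}$, $\mathtt{9ab}$, $\mathtt{9bd}$, $\mathtt{89d}$. Contract the cone to a point, so that every oriented edge $uv$ of $M$ becomes a loop $[uv]$. Then $\pi_1(M)$ is free on
\[
x=[\mathtt{78}],\qquad y=[\mathtt{8a}],\qquad z=[\mathtt{ab}],\qquad w=[\mathtt{bd}],
\]
because the five triangles merely express the five remaining edges as
\begin{equation}\label{eq:edges}
[\mathtt{7a}]=[\mathtt{7d}]=xy,\qquad [\mathtt{9b}]=z,\qquad [\mathtt{9d}]=[\mathtt{98}]=zw.
\end{equation}

The subcomplex induced on the vertices of $L$ consists of $L$, the triangles $\mathtt{145}$, $\mathtt{235}$, $\mathtt{256}$, $\mathtt{136}$, $\mathtt{346}$, and eight edges that join the two components. In the table, each of these edges is followed by the cycle of vertices around it in $C_{13}$.
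\begin{center}\small\ttfamily
\begin{tabular}{lll|l}
\multicolumn{3}{l|}{\textrm{edges and the cycles around them}}&\textrm{closed walk in $M$}\\\hline
14 (5acbd79)&15 (498a)&&acbd798a\\
35 (2ab7)&25 (376cbd8a)&26 (578c)&ab78cbd8a\\
16 (3978)&36 (18cab4d9)&34 (6b7d)&978cab7d9
\end{tabular}
\end{center}
Subdivide the eight edges stellarly at their midpoints. Now $L$ is an induced subcomplex, so its complement deformation retracts onto the subcomplex induced on all other vertices. The latter consists of $M$ and of one triangle for each original facet that contains a subdivided edge; this triangle is spanned by the midpoints in the facet and by its vertices in $M$. These triangles form three $2$-cells, one for each row of the table, attached to $M$ along the closed walks in the last column (Figure~\ref{fig:cells}). By~\eqref{eq:edges}, the three walks spell the three relators.
\end{proof}

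\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize\ttfamily,inner sep=1.5pt}]
\begin{scope}
\foreach \lab [count=\idx] in {a,c,b,d,7,9,8}{\node (p\idx) at ({180-360*\idx/7}:1.5) {\lab};}
\node (m) at (.2,0) {14}; \node (l) at (-.75,0) {15};
\draw[thick] (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p1);
\draw (m)--(l);
\foreach \idx in {1,2,3,4,5,6}{\draw (m)--(p\idx);}
\foreach \idx in {6,7,1}{\draw (l)--(p\idx);}
\end{scope}
\begin{scope}[xshift=4.2cm]
\foreach \lab [count=\idx] in {a,b,7,8,c,b,d,8}{\node (p\idx) at ({225-45*\idx}:1.5) {\lab};}
\node (m) at (0,-.3) {25}; \node (l) at (-.6,.5) {35}; \node (r) at (.6,.5) {26};
\draw[thick] (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p1);
\draw (l)--(m)--(r);
\foreach \idx in {1,3,5,6,7,8}{\draw (m)--(p\idx);}
\foreach \idx in {1,2,3}{\draw (l)--(p\idx);}
\foreach \idx in {3,4,5}{\draw (r)--(p\idx);}
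\end{scope}
\begin{scope}[xshift=8.4cm]
\foreach \lab [count=\idx] in {9,7,8,c,a,b,7,d}{\node (p\idx) at ({292.5-45*\idx}:1.5) {\lab};}
\node (m) at (0,.3) {36}; \node (l) at (-.75,-.25) {16}; \node (r) at (.75,-.25) {34};
\draw[thick] (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p1);
\draw (l)--(m)--(r);
\foreach \idx in {1,3,4,5,6,8}{\draw (m)--(p\idx);}
\foreach \idx in {1,2,3}{\draw (l)--(p\idx);}
\foreach \idx in {6,7,8}{\draw (r)--(p\idx);}
\end{scope}
\end{tikzpicture}
\caption{The three $2$-cells. Interior vertices are midpoints of edges. The labels of a triangle together name the facet in which it lies.}
\label{fig:cells}
\end{figure}

\begin{proposition}\label{prop:rank}
The group $\pi_1(C_{13}-L)$ is not generated by two elements.
\end{proposition}
\begin{proof}
For $u$ in the plane $\F_3^2$, let $\rho_u$ be the point reflection $v\mapsto 2u-v$. It is an involution, and $\rho_{u_1}\cdots\rho_{u_{2k}}$ is the translation by twice the alternating sum $u_1-u_2+\dots-u_{2k}$. Send $x,y,z,w$ to the reflections with centers $(1,0)$, $(0,1)$, $(0,0)$, $(1,1)$, respectively. The alternating sums for the three relators are $(3,0)$, $(0,0)$ and $(3,0)$, which vanish modulo $3$. So we obtain a homomorphism onto a group $H$ of point reflections and translations.

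Suppose that two elements generate $H$. They are not both translations, and if one is, we replace it by its product with the other. So $H$ is generated by two point reflections, and it preserves a line through their centers. But a point reflection preserves only the lines through its center, and our four centers are not collinear.
\end{proof}

\begin{theorem}\label{thm:sphere}
The $13$-vertex sphere $C_{13}$ is constructible and has no shelling. The link $L$ has bridge number $3$, and both of its components are unknotted.
\end{theorem}
\begin{proof}
Constructibility is Lemma~\ref{lem:constructible}. Proposition~\ref{prop:rank} gives $b(L)\ge3$, whereas a shelling would give $b(L)\le\lfloor3/2\rfloor+\lfloor3/2\rfloor=2$ by Theorem~\ref{thm:births}. Proposition~\ref{prop:HS} shows that $b(L)\le3$, and that each component has bridge number $1$.
\end{proof}

\section{Parity and vertex-decomposability}\label{sec:more}

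Theorem~\ref{thm:births} also yields Main Theorems C and A(c) of~\cite{BM}, in this order.

\begin{corollary}
For $i=1,2$, let $K_i$ be a component of a link $L_i$ that consists of at most $2b(L_i)$ edges of a shellable $3$-sphere $S$. Suppose that two adjacent edges $f,f'$ and two adjacent edges $g,g'$ all lie on both $K_1$ and $K_2$. Then the distance from $f$ to $g$ has the same parity along $K_1$ as along $K_2$.
\end{corollary}
\begin{proof}
Use the same numbering $\nu$ for both links. At least half of the edges of $L_i$ are births, so births and non-births alternate on each component. Hence $f$ is a birth of $L_i$ if and only if $\nu(f)<\nu(f')$, a condition in which $i$ does not appear; likewise for $g$. The distance from $f$ to $g$ is odd exactly when just one of them is a birth.
\end{proof}

\begin{corollary}
Let $L$ be a link in the $1$-skeleton of a vertex-decomposable $3$-sphere $S$, whose components have $e_1,\dots,e_m$ edges. Then $b(L)\le\sum_j\lfloor e_j/3\rfloor$.
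\end{corollary}
\begin{proof}
Read backwards, a vertex decomposition builds $S$ from a tetrahedron by adding one vertex at a time, as the apex of a cone over a disk or a $2$-sphere. Order the first four vertices arbitrarily. Shelling the cones in turn gives a shelling of $S$, and a numbering in which the edges are grouped by their later endpoint. Since each base can be shelled from any triangle, we may choose which edge comes first in each group. Whenever possible, choose an edge of $L$ that has a neighbor on $L$ in an earlier group.

It suffices to show that no two births are at distance two. Suppose that $tu,uv,vw$ are consecutive edges of $L$ and that $tu$ and $vw$ are births. By symmetry, assume that $u$ comes after $v$. Both births precede $uv$, so $tu$ is in the group of $u$, and $vw$ is in an earlier group. By our choice, the group of $u$ then begins with an edge of $L$ that is not a birth. This edge must be $uv$, although $tu$ precedes it, a contradiction.
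\end{proof}

\subsection*{Acknowledgements and AI disclosure}
The sphere $C_{13}$, its link and the statements of the main results are due to Benedetti and Menara. This note was written by Claude, an AI system. No software was run for the verifications in Section~\ref{sec:B}.

\begin{thebibliography}{99}
\bibitem{Arm} S.~Armentrout, \emph{Knots and shellable cell partitionings of $S^3$}, Illinois J. Math. \textbf{38} (1994), 347--365.
\bibitem{BM} B.~Benedetti and G.~Menara, \emph{A constructible non-shellable $3$-sphere} (also listed as \emph{Constructible unshellable spheres}), arXiv:2611.39748 (2026).
\bibitem{BZ} B.~Benedetti and G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. \textbf{206} (2011), 205--243.
\bibitem{DK} G.~Danaraj and V.~Klee, \emph{Which spheres are shellable?}, Ann. Discrete Math. \textbf{2} (1978), 33--52.
\bibitem{EH} R.~Ehrenborg and M.~Hachimori, \emph{Non-constructible complexes and the bridge index}, European J. Combin. \textbf{22} (2001), 475--491.
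\bibitem{Fox} R.~H.~Fox, \emph{A quick trip through knot theory}, in: Topology of $3$-manifolds and related topics, Prentice-Hall, 1962, 120--167.
\bibitem{HS} M.~Hachimori and K.~Shimokawa, \emph{Tangle sum and constructible spheres}, J. Knot Theory Ramifications \textbf{13} (2004), 373--383.
\bibitem{HZ} M.~Hachimori and G.~M.~Ziegler, \emph{Decompositions of simplicial balls and spheres with knots consisting of few edges}, Math. Z. \textbf{235} (2000), 159--171.
\bibitem{Lic} W.~B.~R.~Lickorish, \emph{Unshellable triangulations of spheres}, European J. Combin. \textbf{12} (1991), 527--530.
\bibitem{Lut} F.~H.~Lutz, \emph{Small examples of non-constructible simplicial balls and spheres}, SIAM J. Discrete Math. \textbf{18} (2004), 103--109.
\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.
\end{thebibliography}

\end{document}
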